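# The Krall problem for difference operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the orthogonal polynomial sequences that are eigenfunctions of a difference operator of arbitrary finite order on the linear, quadratic, $q$-linear or Askey–Wilson lattice, where $q$ is not a root of unity. Every such sequence is a Darboux transform of a classical one, and we determine exactly which Darboux transforms occur. For positive measures and integer shifts, the setting of a question of Askey, the answer consists of three explicit families.

## 1. Introduction

In 1991 Askey [1] asked for orthogonal polynomials satisfying a higher-order difference equation
$$\sum_{j=-N}^{N}c_j(x)P_n(x+j)=\lambda_nP_n(x),\qquad n\ge0. \tag{1}$$
This is the difference analogue of Krall's problem of 1938.

**Previous results.** The differential problem was recently solved by Castillo and Shapiro [2], and Castillo [3] extended their solution to longer recurrences. For difference operators, the second-order case leads to the Askey and $q$-Askey schemes [4, 5]. In higher order there are many constructions:

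- Durán [6] found the first examples for (1). Durán and de la Iglesia [7, 8] obtained large families by multiplying classical discrete weights by polynomials.
- Durán found further Meixner and Hahn examples [9], and dual Hahn examples with continuous parameters [10].
- Examples on the $q$-linear lattice appear in [11, 12]. Iliev [13] constructed general families on the Askey–Wilson lattice.

These results give sufficient conditions. To my knowledge, no classification in arbitrary order was known on any of the four lattices.

**New results.** Theorem B in §2 gives necessary and sufficient conditions on all four lattices, for all quasi-definite functionals. For Askey's original setting it yields the following.

**Theorem A.** *Let $\mu$ be a positive measure on $\mathbb R$ with infinite support and finite moments. Its orthogonal polynomials satisfy (1) with a nonscalar operator if and only if, up to a constant factor and a map $x\mapsto gx+b$ with $g\in\mathbb Z\setminus\{0\}$, $b\in\mathbb R$, it equals $\sum_{n\ge0}m_n\delta_n$ with one of the following:*

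1. $m_n=\dfrac{a^n}{n!}\prod_{f\in F}(n-f)$, *where* $a>0$;
2. $m_n=\dfrac{a^n(\beta)_n}{n!}\prod_{f\in F}(n-f)\prod_{f\in G}(n+\beta+f)$, *where* $0<a<1$ *and* $\beta\in\mathbb R\setminus\mathbb Z$;
3. $m_n=a^n\prod_{f\in F}(n-f)$ *for* $n\notin G$ *and* $m_n=0$ *for* $n\in G$, *where* $0<a<1$.

*Here $F,G$ are any finite sets of nonnegative integers for which the $m_n$ do not change sign.*

Measures of these types are the Krall–Charlier and Krall–Meixner measures of [7, 9]. The new assertion is that there are no others. We treat infinite sequences only, and we do not compute the minimal order of the operator.

**Method.** We start from the idea of Álvarez-Fernández, Fidalgo Prieto and Mañas [14], who build on Adler and van Moerbeke. Under Gauss–Borel factorization, an intertwining symmetry of the moment matrix becomes a band relation for the polynomials, and Darboux transformations become rational changes of the weight. We treat (1) as a second such symmetry. Together with the Hankel symmetry, it becomes an identity on a plane curve, whose solutions we count.

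We also borrow first-order difference equations for Stieltjes series from Magnus [15], and local solutions along orbits from van Hoeij [16]. Dimension counts were used to produce bispectral operators by Casper and Yakimov [17]. The proofs do not depend on results from these papers.

## 2. The classification

### 2.1 Setting

Fix $q\in\mathbb C^*$, not a root of unity. The lattices are:

| lattice | $X$ | $\tau(s)$ | $x(s)$ | $\iota(s)$ |
|---|---|---|---|---|
| L | $\mathbb C$ | $s+1$ | $s$ | |
| qL | $\mathbb C$ | $qs$ | $s$ | |
| Q | $\mathbb C$ | $s+1$ | $s^2$ | $-s$ |
| AW | $\mathbb C^*$ | $qs$ | $s+s^{-1}$ | $s^{-1}$ |

The first two are called *linear* and the last two *quadratic*. Put $K=\mathbb C(s)$, $\tau f=f\circ\tau$ and $x_j=\tau^jx$.

A difference operator is a finite sum $L=\sum c_j\tau^j$ with $c_j\in K$. By Vandermonde's determinant it is determined by its action on $\mathbb C[x]$. Its *radius* is $\max\{|j|:c_j\neq0\}$. It is *primitive* if $\{j:c_j\ne0\}$ generates $\mathbb Z$.

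Let $u$ be a quasi-definite functional on $\mathbb C[x]$, with monic orthogonal polynomials $P_n$. A *Krall operator* for $u$ is a difference operator with $LP_n=\lambda_nP_n$ for all $n$. A nonscalar Krall operator becomes primitive when $\tau$ is replaced by a power of itself, which gives a lattice of the same type after rescaling. So it suffices to consider primitive operators.

We call $u$ *classical* if it has a Krall operator of radius one. This is the second-order case mentioned in §1, with complex parameters allowed.

The Stieltjes series of $u$ is $S=\sum_{n\ge0} u(x^n)x^{-n-1}$. It is irrational, because no nonzero polynomial annihilates $u$. We call $u$ a *Darboux transform* of $u_0$ if
$$S=R_1S_0+R_2,\qquad R_1,R_2\in\mathbb C(x),\quad R_1\neq0.$$
Equivalently, $fu=f_0u_0$ for some nonzero polynomials $f,f_0$.

Regard $S$ as an element of $K\otimes_{\mathbb C(x)}\mathbb C((1/x))$, the product of the completions of $K$ at the poles of $x$. The map $\tau$ acts on this ring, and $1,S$ are linearly independent over $K$. Lemma 3 will show that a primitive Krall operator forces an equation
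$$\tau S=\rho S+\eta,\qquad \rho\in K^*,\quad\eta\in K. \tag{2}$$
The coefficients are unique, and Darboux transformations preserve the existence of such an equation.

### 2.2 Discs

Assume (2). An *orbit* means an infinite $\tau$-orbit in $X$. Only the point $s=0$ of qL lies on no orbit. At a point $s_0$ of an orbit we use the coordinate $t$ given by $s=s_0+t$ (for L, Q) or $s=s_0e^t$ (for qL, AW). We label the points of the orbit so that $\tau$ sends $p$ to $p+1$.

A *local solution* on an orbit is a family $Y=(Y_p)$ in $\mathbb C((t))$ with $Y_{p+1}=\rho Y_p+\eta$, where $\rho,\eta$ are expanded at $p$. Fix one solution $Y^0$ and a nonzero solution $w$ of the homogeneous equation. Then the solutions are $Y^0+\theta w$ with $\theta\in\mathbb C((t))$.

Put $\mathfrak o=\mathbb C[[t]]$. A *disc of level $m$* is a set $\theta_0+t^m\mathfrak o$, and its *children* are the discs of level $m+1$ inside it. Joining each disc to its children gives a tree. Define the discs
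$$D_p=\{Y:Y_p\in\mathfrak o\}.$$
We have $D_{p+1}=D_p$ whenever $\rho$ is a unit and $\eta$ is regular at $p$. Hence $D_p$ equals a fixed disc $D_-$ for $p\ll0$ and a fixed disc $D_+$ for $p\gg0$. On all but finitely many orbits, $D_p$ is constant.

On a quadratic lattice, $\iota S=S$ and $\iota\tau\iota=\tau^{-1}$. By uniqueness in (2), the rule $(\iota Y)_{\iota p}(t)=Y_p(-t)$ maps solutions to solutions, and it maps $D_p$ to $D_{\iota p}$. An orbit preserved by $\iota$ is called *special*. We label it by $\mathbb Z$ or $\mathbb Z+\frac12$ so that $\iota p=-p$.

On a special orbit, $\theta$ can be chosen so that
$$(\iota\theta)(t)=\theta(-t),\qquad D_\pm=\pm t+t^k\mathfrak o\quad\text{for some }k\ge0. \tag{3}$$
To see this, average $Y^0$, and replace $w$ by $w+\iota w$ or $t(w-\iota w)$, whichever is nonzero. This gives the first formula. If $D_+=D_-$, this disc contains an even series, so an affine change with even coefficients takes it to $\mathfrak o$ or $t\mathfrak o$. Otherwise, choose an element of $D_+$, subtract its even part, and multiply by $t$ divided by its odd part. Note that if $0$ is a label, then $D_0$ is $\iota$-invariant of even level.

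**Definition.** The series $S$ is *admissible* if the following conditions hold.

**(I)** On each nonspecial orbit, every $D_p$ lies on the path from $D_-$ to $D_+$.

**(II)** On each special orbit, in the coordinate (3), every $D_p$ belongs to the following list:

- for $k=0$: $\mathfrak o$;
- for $k=1$: $\mathfrak o,\ t\mathfrak o,\ t^2\mathfrak o$;
- for $k\ge2$: $\mathfrak o,\ t\mathfrak o$, and $\pm t+ct^m+t^{m+1}\mathfrak o$ with $1\le m<k$, $c\in\mathbb C$.

**(III)** On qL, the equation $\tau Y=\rho Y+\eta$ over $\mathbb C((x))$ satisfies one of the following:

- $\rho(0)\notin q^{\mathbb Z}$ (the values $0,\infty$ are allowed), and there is a power series solution;
- $\rho(0)=1$, and there is a power series solution;
- $\rho(0)=q^k$ with $k\ge0$ an integer, and there is no Laurent series solution.

**Theorem B.** *For a quasi-definite functional $u$ on any of the four lattices, the following are equivalent.*

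1. *$u$ has a primitive Krall operator.*
2. *$u$ is a Darboux transform of a classical functional on the same lattice, and $S$ is admissible.*
3. *$u$ has a Krall operator of every sufficiently large radius.*

*A Krall operator of given radius is unique up to a scalar factor and Krall operators of smaller radius.*

The theorem is constructive. Starting from a classical functional, one prescribes finitely many discs from these lists and obtains $R_1,R_2$ as in §5.6. Up to $\iota$, at most four orbits offer any choice. Apart from the classical parameters and normalization, continuous parameters arise only on special orbits with $k\ge2$ and in the last case of (III).

## 3. From the moment matrix to a plane curve

Call two operators $L,L'$ on $\mathbb C[x]$ *adjoint* if $u(f\,Lg)=u(g\,L'f)$ for all $f,g$.

**Lemma 1.** *Let $u$ be quasi-definite. An operator $L$ is diagonal in the basis $(P_n)$ if and only if it has an adjoint $L'$ and neither $L$ nor $L'$ raises degrees. In that case $L'=L$.*

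*Proof.* Put $\chi=(1,x,x^2,\dots)^{\mathsf T}$. The moment matrix $\mathsf g=u(\chi\chi^{\mathsf T})$ has a Gauss–Borel factorization $\mathsf g=T^{-1}HT^{-\mathsf T}$, with $T$ lower unitriangular, $H$ diagonal and $(P_n)=T\chi$. Write $L\chi=M\chi$ and $L'\chi=M'\chi$, with $M,M'$ lower triangular. Adjointness means $M\mathsf g=\mathsf gM'^{\mathsf T}$, that is,
$$TMT^{-1}=H\,(TM'T^{-1})^{\mathsf T}H^{-1}.$$
The left side is lower triangular and the right side is upper triangular. So both are diagonal and $M=M'$. The converse is immediate. ∎

For $j\ge1$, the product $\phi_j(x,y)=(y-x_j)(y-x_{-j})$ is a symmetric quadratic polynomial:
$$\begin{array}{ll}
\text{L: }(x-y)^2-j^2, &\text{qL: }x^2+y^2-(q^j+q^{-j})xy,\\[2pt]
\text{Q: }(x-y)^2-2j^2(x+y)+j^4,\quad &\text{AW: }x^2+y^2-(q^j+q^{-j})xy+(q^j-q^{-j})^2.
\end{array}$$
Let $\Gamma_j$ be the projective conic $\phi_j=0$. On a linear lattice it is a pair of lines. On a quadratic lattice it is smooth, and $s\mapsto(x,x_j)$ identifies $X$ with its affine part. Put
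$$\Phi_N=(y-x)\phi_1\cdots\phi_N=\prod_{|j|\le N}(y-x_j),$$
and let $C_N$ be the reduced projective curve $\Phi_N=0$, of degree $2N+1$.

For $\alpha\in\mathcal A=\mathbb C[x,y]/(\Phi_N)$ define, expanding at $y=\infty$,
$$L_\alpha f=[y^{-1}]\frac{\alpha(x,y)f(y)}{\Phi_N(x,y)}=\sum_{|j|\le N}\frac{\alpha(x,x_j)}{\partial_y\Phi_N(x,x_j)}\,f(x_j).$$
Every operator of radius at most $N$ that preserves $\mathbb C[x]$ has this form for a unique $\alpha$, namely
$$\alpha=\Phi_N\sum_j\frac{c_j}{y-x_j}=\Phi_N\sum_{n\ge0}L(x^n)y^{-n-1}.$$
These formulas also show that the operators that do not raise degrees correspond to the polynomials $\alpha$ of total degree at most $2N$. Write $\alpha^{\mathsf T}(x,y)=\alpha(y,x)$.

**Lemma 2.** *$L_\alpha$ and $L_{\beta^{\mathsf T}}$ are adjoint if and only if*
$$\alpha S(x)-\beta S(y)=\gamma\quad\text{for some }\gamma\in\mathcal A. \tag{4}$$

The identity is read in $\widehat{\mathcal A}=\mathbb C((1/x))[y]/(\Phi_N)$, the product of the completed fields of the branches of $C_N$ at infinity.

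*Proof.* For $E\in\widehat{\mathcal A}$ put $\operatorname{res}E=[x^{-1}][y^{-1}](E/\Phi_N)$. This is minus the sum of the residues of $E\,dx/\partial_y\Phi_N$ on the branches at infinity. We have $\Phi_N^{\mathsf T}=-\Phi_N$, and $dx/\partial_y\Phi_N=-dy/\partial_x\Phi_N$ on the curve. So $\operatorname{res}$ is invariant under $x\leftrightarrow y$. Since $u(f)=[x^{-1}]Sf$, it follows that
$$u(fL_\alpha g)-u(gL_{\beta^{\mathsf T}}f)=\operatorname{res}\big((\alpha S(x)-\beta S(y))f(x)g(y)\big).$$
The matrix $\big([y^{-1}]y^{a+b}/\Phi_N\big)_{0\le a,b\le2N}$ is antitriangular with ones on the antidiagonal, so it is invertible over $\mathbb C[x]$. Hence the annihilator of $\mathcal A$ under $(E,F)\mapsto\operatorname{res}(EF)$ is exactly $\mathcal A$. ∎

**Lemma 3.** *If $u$ has a primitive Krall operator, then (2) holds.*

*Proof.* By Lemmas 1 and 2, (4) holds with $\beta=\alpha^{\mathsf T}$. Substitute $y=x_j$. If $c_j\neq0$, then $\alpha(x,x_j)\ne0$, and hence $\beta(x,x_j)\neq0$ because $S\notin K$. Thus $\tau^j$ maps $K+KS$ onto itself. These $j$ generate $\mathbb Z$, so the same is true of $\tau$. ∎

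This argument also shows that, for any Krall operator, $c_j\ne0$ if and only if $c_{-j}\neq0$.

## 4. Counting operators

In §§4–5, $S$ is any irrational Stieltjes series satisfying (2).

Iterating (2) gives $\tau^jS=\rho_jS+\eta_j$ for $j\in\mathbb Z$. So there are unique rational functions $W,Z$ on $C_N$ with
$$S(x)=WS(y)+Z.$$
At $(x,x_j)$ we have $W=W_j:=1/\rho_j$. Equation (4) says that $\beta=\alpha W$ and $\gamma=\alpha Z$.

Let $\mathcal I_N$ be the ideal sheaf on $C_N$ of germs $\alpha$ such that $\alpha W$ is regular and, at affine points, $\alpha Z$ is regular too. Put
$$V_N=H^0(C_N,\mathcal I_N(2N)).$$
The sections of $\mathcal O(2N)$ on $C_N$ are exactly the polynomials of degree at most $2N$. So $V_N$ consists of the $\alpha$ that satisfy (4) with $\deg\alpha,\deg\beta\le2N$. If $u$ is quasi-definite, Lemma 1 identifies $V_N$ with the space of Krall operators of radius at most $N$.

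For $P\in\Gamma_N$, let $z_N(P)$ be the least intersection multiplicity at $P$ of $\Gamma_N$ with an element $\alpha$ of the completed ideal $\widehat{\mathcal I}_{N,P}$. This multiplicity is the sum of the orders of $\alpha$ on the branches of $\Gamma_N$ at $P$. By flatness, the completed ideal is defined by the same regularity conditions. Put $z_N=\sum_Pz_N(P)$; this is finite, as §5 shows.

**Proposition 4.**

*(a) $\dim V_N\ge1+\sum_{n=1}^N(4n+1-z_n)$.*

*(b) Let $u$ be quasi-definite. Then $\dim V_N-\dim V_{N-1}\le1$. If there is a Krall operator of radius $N\ge1$, then $z_N\le4N$.*

*Proof.* (a) Locally there is an exact sequence
$$0\to\mathcal O_{C_{N-1}}\xrightarrow{\ \phi_N\ }\mathcal O_{C_N}\to\mathcal O_{\Gamma_N}\to0.$$
It shows that $\phi_N\alpha\in\mathcal I_N$ if and only if $\alpha\in\mathcal I_{N-1}$. So the colength of $\mathcal I_N$ is that of $\mathcal I_{N-1}$ plus that of the image of $\mathcal I_N$ in $\mathcal O_{\Gamma_N}$. The last colength is at most $z_N$, and $\mathcal I_0$ has colength zero. Finally, the space of polynomials of degree at most $2N$ has dimension $1+\sum_{n=1}^N(4n+1)$.

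(b) Krall operators commute. If two have radius $N$, their top coefficients satisfy $c_N\tau^Nc_N'=c_N'\tau^Nc_N$. Thus $c_N/c_N'$ is $\tau^N$-invariant, hence constant. This proves the first claim. For a Krall operator of radius $N$, the polynomial $\alpha$ vanishes on no component of $\Gamma_N$. Bézout's theorem then gives $z_N\le4N$. ∎

The two parts meet at the threshold $z_N=4N$. It remains to compute $z_N$.

**Proposition 5.** *There is an integer $\kappa$, invariant under Darboux transformations, such that:*

*(a) $z_N=\kappa N+O(1)$.*

*(b) For all large $N$, we have $z_N=\kappa N$ if $S$ is admissible, and $z_N>\kappa N$ otherwise.*

*(c) Some Darboux transform of $S$ has $z_1\le\kappa$.*

## 5. Proof of Proposition 5

We prove (a) and (b) separately for the contribution of each orbit, of infinity, and of the origin of qL. The integer $\kappa$ is the sum of the resulting local integers. A nonspecial orbit with constant discs contributes zero for every $N$, so only finitely many orbits matter.

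### 5.1 Nonspecial orbits

Let $\delta(D,E)$ be the number of steps from $D$ up to the smallest disc containing $D$ and $E$. Then $\delta(D,E)+\delta(E,D)$ is the distance in the tree, and $\delta(D,E)-\delta(E,D)=\operatorname{level}D-\operatorname{level}E$. Hence
$$\delta(D_-,E)+\delta(E,D_+)=\delta(D_-,D_+)+d(E), \tag{5}$$
where $d(E)$ is the distance from $E$ to the path between $D_-$ and $D_+$.

On the branch $(x,x_j)$ at $p$, scale $(1,W,Z)$ to a triple $(A,B,C)\in\mathfrak o^3$ that is nonzero at $t=0$. Local solutions satisfy
$$AY_p=BY_{p+j}+C. \tag{6}$$
In the coordinate $Y_p$ we have $D_p=\mathfrak o$ and $D_{p+j}=(C+B\mathfrak o)/A$. The smallest disc containing both is $A^{-1}\mathfrak o$. With the symmetric statement, this gives
$$\operatorname{ord}A=\delta(D_p,D_{p+j}),\qquad \operatorname{ord}B=\delta(D_{p+j},D_p). \tag{7}$$

At a smooth point of $C_N$, the ideal is generated by $A$. All points of $\Gamma_N$ coming from a nonspecial orbit are smooth on $C_N$. So the orbit contributes $\sum_p\delta(D_p,D_{p+N})$. On a linear lattice the second line of $\Gamma_N$ adds $\sum_p\delta(D_{p+N},D_p)$.

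Choose $M$ with $D_p=D_\pm$ for $\pm p>M$, and let $N>2M$. Each residue class modulo $N$ contains at most one label in $[-M,M]$. By (5), the contribution is
$$N\delta(D_-,D_+)+\sum_pd(D_p)\qquad\text{or}\qquad N\operatorname{dist}(D_-,D_+)+2\sum_pd(D_p)$$
in the quadratic and linear cases respectively. This proves (a) and (b) for the orbit.

### 5.2 Special orbits

We show that the local integer is the number $k$ in (3).

The point $p$ of $\Gamma_N$ lies on another component of $C_N$ exactly when $-N<p<0$. Put $p'=p+N$. The other branch is $(x,x_j)$ with $p+j=-p'$. Since $p,p'\neq0$, the two slopes are finite, nonzero and opposite, so the point is a node.

Functions at a node are pairs of power series with equal constant terms. On each branch, $(\alpha,\alpha W,\alpha Z)$ is a multiple of the triple in (6). Say that $D=D_p$ and $E=D_{p'}$ *match* if the two triples are proportional at $t=0$. If they match, both multipliers can be units. Otherwise both multipliers must vanish at $t=0$, and this is the only condition. Thus $z_N(P)=\delta(D,E)$ for a match, and $z_N(P)=\delta(D,E)+1$ otherwise.

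By (6) and (7), the value of the first triple at $t=0$ is as follows:

- If $D\cap E=\emptyset$, it is $(0:0:1)$.
- If $E\subsetneq D$, it is $(1:0:c)$, where $c$ is the value of $Y_p(0)$ on $E$.
- If $D\subsetneq E$, it is $(0:1:-c)$, where $c$ is the value of $Y_{p'}(0)$ on $D$.
- If $D=E$, it is the invertible affine relation between $Y_p(0)$ and $Y_{p'}(0)$.

For the second triple, replace $E$ by $\iota E$ and $Y_{p'}(0)$ by $(\iota Y)_{p'}(0)$. The fibres of $Y_p(0)$ are the children of $D_p$. Also, $\iota$ fixes every child of an invariant disc exactly when that disc has even level. So a match occurs precisely in these cases:

- **(M1)** $D$ is disjoint from both $E$ and $\iota E$.
- **(M2)** $E$ and $\iota E$ lie in one child of $D$, or $D$ and $\iota D$ lie in one child of $E$.
- **(M3)** $D=E$ is invariant of even level.

These conditions are symmetric in $D,E$, and they are unchanged when $E$ is replaced by $\iota E$.

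Let $N>2M$ and fix a residue class of labels modulo $N$. Let $E$ be the disc at its label in $[-M,M]$, or put $E=D_+$ if there is no such label. The class contains exactly one node, unless it contains the label $0$, in which case it contains none. Its contribution is therefore
$$\max(k-1,0)+d(E)+\epsilon,$$
where $\epsilon=0$ if the class contains $0$ or $E$ matches $D_+$, and $\epsilon=1$ otherwise.

If $k=0$, this vanishes exactly when $E=\mathfrak o$. Now let $k\ge1$. The path consists of the discs $\pm t+t^m\mathfrak o$ with $1\le m\le k$.

- If $d(E)=0$, none of (M1)–(M3) holds for $E$ and $D_+$. Also $E$ is not invariant of even level, so it is not $D_0$. The contribution is $k$.
- If $d(E)=1$, then $E$ is $\mathfrak o$ or a child of a vertex of the path. The disc $\mathfrak o$ matches $D_+$ by (M2). Children of interior vertices match by (M1). A child of $D_\pm$ matches exactly when $k=1$ and $E=t^2\mathfrak o$. The only candidates for $D_0$ are $\mathfrak o$ and $t^2\mathfrak o$, and both are among the matching discs.
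- If $d(E)\ge2$, the contribution exceeds $k$.

So each of the $N$ classes contributes at least $k$, with equality exactly when $E$ is in the list (II). The total excess does not depend on $N$.

### 5.3 Concurrent lines

We use the following standard fact about linear recurrences.

**(E)** Fix distinct $\omega_i\in\mathbb C^*$ and integers $d_i\geq 0$. On the space of sequences $\sum_i p_i(j)\omega_i^j$ with $\deg p_i<d_i$, evaluation at $\sum d_i$ consecutive integers is bijective.

Let $\xi_j=j$ or $\xi_j=q^j$, for $|j|\le N$. Let $\mathcal R$ be the completed local ring of the union of the lines $v=\xi_jt$. It consists of the tuples $(\alpha_j(t))_j$ whose coefficient of $t^m$ is, for every $m$, a polynomial of degree at most $m$ in $\xi_j$.

**Lemma 6.** *Let $W_0=1$, and assume one of the following:*

- *$\operatorname{ord}W_j=ej$ for a fixed integer $e\ne0$.*
- *$e=0$ and $W_j=\omega^j+O(t)$ with $\omega\in\mathbb C^*$, where $\omega\ne1$ if $\xi_j=j$, and $\omega\notin q^{\mathbb Z}$ if $\xi_j=q^j$.*

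*If $\alpha$ and $\beta=\alpha W$ lie in $\mathcal R$, then both are $O(t^N)$. The least possible value of $\operatorname{ord}\alpha_N+\operatorname{ord}\alpha_{-N}$ is $(2+|e|)N$.*

*Proof.* Exchanging $\alpha$ and $\beta$, we may assume $e\ge0$. The equation $\beta=\alpha W$ imposes $2N+1$ linear conditions on the coefficients $a(\xi),b(\xi)$ of $t^m$, with right sides determined by earlier coefficients. The homogeneous conditions are
$$\begin{aligned}
e>0:&\quad b(\xi_j)=0\ \ (j>0),\qquad a(\xi_j)=0\ \ (j<0),\qquad a(\xi_0)=b(\xi_0);\\
e=0:&\quad b(\xi_j)=\omega^ja(\xi_j)\ \ (|j|\le N).
\end{aligned}\tag{8}$$
They have only the zero solution for $m<N$, and they are independent for $m\ge N$. This is clear for $e>0$ and follows from (E) for $e=0$. Hence $\alpha,\beta=O(t^N)$. The lower bound follows because $\operatorname{ord}\alpha_{-N}=\operatorname{ord}\beta_{-N}+eN$.

For $m=N$ there is a nonzero solution, and independence lets us extend it to all orders. It remains to check that $a(\xi_N)b(\xi_{-N})\ne0$. This is clear for $e>0$. For $e=0$, a failure would give a common zero of $a$ and $b$ at an endpoint. Dividing it out contradicts (E) on the other $2N$ points. ∎

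### 5.4 Infinity

We show that the contribution is exactly $\kappa_\infty N$ for every $N\ge1$.

**Lattices qL and AW.** The curve $C_N$ meets the line at infinity in $2N+1$ distinct, hence smooth, points. The contribution is the total pole order of $W$ at the two points on $\Gamma_N$. So $\kappa_\infty=|\operatorname{ord}_\infty\rho|$ for qL, and $\kappa_\infty=\max(0,\operatorname{ord}_\infty\rho)+\max(0,\operatorname{ord}_0\rho)$ for AW.

**Lattice L.** In the coordinates $t=1/x$ and $v=y/x-1$, the local ring is $\mathcal R$ with $\xi_j=j$. If $\rho(\infty)\neq1$, Lemma 6 gives $\kappa_\infty=2+|\operatorname{ord}_\infty\rho|$.

If $\rho(\infty)=1$, the equation $\tau w=\rho w$ has a unique formal solution $w=x^\nu h(1/x)$ with $h(0)=1$. Then
$$W=(1+v)^{-\nu}\,h(1/x)/h(1/y)$$
is regular, so $\kappa_\infty=0$.

**Lattice Q.** Put $t=1/s$. The local coordinates $1/x$ and $v=\sqrt{y/x}-1$ take the values $t^2$ and $jt$ at $(x,x_j)$. So the local ring is the subring of $\mathcal R$ fixed by $(t,j)\mapsto(-t,-j)$, and the contribution is the least value of $\operatorname{ord}\alpha_N$. Uniqueness in (2) gives $\rho(s)\rho(-s-1)=1$, so $\rho(\infty)=\pm1$.

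If $\rho(\infty)=1$, take the formal solution $w=s^\nu h(1/s)$. The identity for $\rho$ shows that $s^\nu h(-1/s)$ is also a solution, so $h$ is even. As before, $W$ is regular and $\kappa_\infty=0$.

If $\rho(\infty)=-1$, Lemma 6 gives $\operatorname{ord}\alpha_N\ge N$. The solution of (8) in degree $N$ has
$$a=(\xi-N+1)(\xi-N+3)\cdots(\xi+N-1),\qquad b=(-1)^Na.$$
This polynomial has the parity of $N$, so the leading term survives averaging over the involution. Hence $\kappa_\infty=1$.

### 5.5 The origin of qL

The local ring is $\mathcal R$ with $t=x$ and $\xi_j=q^j$.

**Case 1: $\rho(0)\notin q^{\mathbb Z}$.** Comparing lowest terms shows that $\tau-\rho$ is bijective on $\mathbb C((x))$. So there is a unique Laurent solution $f$, and
$$\alpha Z=\alpha f(x)-\beta f(y).$$
Put $\kappa_0=2+|\operatorname{ord}_0\rho|$. By Lemma 6 the contribution is at least $\kappa_0N$, with equality if $f$ has no pole.

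Suppose that $f$ has a pole of order $n$ with $0<n<N$, and that equality holds. Then the coefficients $(a,b)$ of $x^N$ are not both zero. Regularity of $\alpha Z$ makes $a-\xi^{-n}b$ agree with a polynomial of degree at most $N-n$ at $2N+1$ points, hence identically. So $a$ and $\xi^{-n}b$ are polynomials of degree at most $N-n$. They solve a system of the form (8), with $\omega$ replaced by $\omega q^{-n}$. This is impossible in degree less than $N$.

**The remaining cases: $\rho(0)=q^k$.** Write $\rho=q^k\tau h/h$ with $h\in\mathbb C[[x]]^\times$. Dividing solutions by $h$ does not change the ideal, so assume $\rho=q^k$. We can write $\eta=\tau f-q^kf+\varepsilon q^kx^k$ with $f\in\mathbb C((x))$ and $\varepsilon\in\mathbb C$. A Laurent solution exists exactly when $\varepsilon=0$. On the $j$th line,
$$W=x^k/y^k,\qquad Z=f(x)-Wf(y)-\varepsilon jx^k.$$
Without changing the ideal, discard the regular part of $f$ and its $x^k$ term. Let $n\ge0$ be the pole order of the remaining $f=\sum f_ix^i$.

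**Case 2: $\varepsilon=0$.** Put $\kappa_0=0$. The contribution vanishes exactly when $W,Z\in\mathcal R$, that is, when $k=n=0$.

**Case 3: $\varepsilon\ne0$.** Put $\kappa_0=2$, $k_-=\max(0,-k)$ and $r=\max(k_-,n)$. Let $N$ be large.

*Lower bound.* Let $\alpha\neq0$ lie in the ideal, let $a_l(\xi)$ be its coefficient of $x^l$, and let $a_m$ be the first nonzero coefficient. We show that $m\le N$ forces $m=N$ and $k\ge0$.

Assume $m\le N$. Each relation below that is free of the factor $j$ involves at most $2N+1$ consecutive powers of $\xi$, so it is an identity in $\xi$.

Regularity of $\alpha W$ confines the exponents of $a_l$ to $[k+k_-,\,l-k_-]$ for $l\le m+|k|+n$. If $n>k_-$, the coefficient of $x^{m-n}$ in $\alpha Z$ is $f_{-n}a_m(1-\xi^{-n-k})$, and it must be a polynomial of degree at most $m-n$. In all cases, therefore, the exponents of $a_m$ lie in
$$J_1=[k+r,\ m-r].$$
The coefficient of $x^{m+k}$ in $\alpha Z$ gives, at $\xi=q^j$ for $|j|\le N$,
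$$\varepsilon j\,a_m(\xi)=\sum_{i<k}f_i\,a_{m+k-i}(\xi)(1-\xi^{i-k})-g(\xi),\qquad\deg g\le m+k.$$
The exponents on the right lie in
$$J_2=[k_--r,\ m+k+r-k_-]\supseteq J_1.$$
Since $a_m\ne0$, fact (E) gives $|J_1|+|J_2|=2(m-k_-)+2>2N+1$. So $m\ge N+k_-$, as required. The contribution is thus at least $2N$, and it exceeds $2N$ if $k<0$.

*Equality for $k\ge0$.* Put
$$G=(xy)^n\big(y^kf(x)-x^kf(y)\big)\in\mathbb C[x,y].$$
We seek $\alpha=y^k\psi$, so that $\alpha W=x^k\psi$ is regular. We need $\psi,\gamma\in\mathbb C[[x,y]]$ with
$$G\psi-(xy)^n\gamma=\varepsilon j(xy)^{n+k}\psi\quad\text{on the $j$th line}. \tag{9}$$
If $n>0$, the lowest form of $G$ is $f_{-n}(y^{n+k}-x^{n+k})$, which is coprime to $(xy)^n$. So every series $H$ of sufficiently large order can be written, linearly and continuously in $H$, as
$$H=G\psi_H-(xy)^n\gamma_H,\qquad\operatorname{ord}\psi_H\ge\operatorname{ord}H-n-k.$$
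If $n=0$, take $\psi_H=0$ and $\gamma_H=-H$.

Set $\psi=(xy)^nU+\psi_H$ and $\gamma=GU+\gamma_H$. In degree $l$, equation (9) becomes
$$H_l(\xi_j)-\varepsilon j\,\xi_j^{k+2n}\,U_{l-2k-4n}(\xi_j)=\text{terms determined earlier}.$$
Here a subscript denotes the homogeneous part of that degree, evaluated at $(1,\xi)$. The left side ranges over a space of the type in (E), of dimension $2(l-k-2n)+2$. So there is a nonzero initial solution at $l=N+k+2n$, and all later equations are solvable.

The initial form of $U$ does not vanish at $\xi_{\pm N}$, by the division argument of Lemma 6. The term $y^k\psi_H$ has order greater than $N$. Hence $\alpha$ has order exactly $N$ on both lines of $\Gamma_N$.

Cases 1–3 prove (b) at the origin. For (a), note that multiplying $S$ by a power of $x$ and subtracting a polar part always achieves (III). Under $S=R_1S_0+R_2$ we have
$$W=W^{(0)}\frac{R_1(x)}{R_1(y)},\qquad Z=R_1(x)Z^{(0)}+R_2(x)-WR_2(y).$$
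So a fixed power of $xy$ carries the local ideal of $S_0$ into that of $S$. This proves (a).

### 5.6 Invariance, and part (c)

A Darboux transformation identifies local solutions by $Y\mapsto R_1Y+R_2$. It commutes with $\iota$, changes finitely many discs, and multiplies $\rho$ by $\tau R_1/R_1$. So all the local integers above are invariant.

Conversely, finitely many discs can be changed at will, provided that the changes respect $\iota$ and that each $D_0$ on a special orbit has even level. To replace $D_p$ by $\{Y:Y_p\in f+t^m\mathfrak o\}$, give $R_1$ order $-m$ in $t$ at $p$, and give $R_2$ the polar part of $-R_1f$. At a fixed point of $\iota$, both $m$ and $f$ can be taken even, so this is still possible with functions of $x$. Allow no other finite zeros or poles of $R_1$ and no other finite poles of $R_2$. Finally, subtract the polynomial part of the new series.

Now make the following choices.

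- On each nonspecial orbit, let $D_p$ jump once from $D_-$ to $D_+$.
- On each special orbit, put $D_p=D_\pm$ for $\pm p>0$, and $D_0=\mathfrak o$ if $0$ is a label.
- At the origin of qL, arrange that $f$ has no pole, and in Cases 2–3 that $k=0$.

A special orbit now contributes $k$ to $z_1$. For integer labels this is $\delta(D_-,\mathfrak o)$, and for half-integer labels it is the contribution of the single node. The other local computations, including the construction in Case 3, give the required upper bounds at $N=1$. Hence $z_1\le\kappa$. ∎

## 6. Proof of Theorem B

**Lemma 7.** *If $\kappa=4$, then $u$ is a Darboux transform of a classical functional.*

*Proof.* By Propositions 5(c) and 4(a), we may pass to a Darboux transform with $\dim V_1\ge2$. It need not be quasi-definite, but its series $S$ is irrational.

*A symmetric operator.* Taking adjoints is an involution of $V_1$, and the scalar operators correspond to $\mathbb C\phi_1$. So (4) holds for some $\alpha\notin\mathbb C\phi_1$ with $\beta=\pm\alpha^{\mathsf T}$. If the sign is minus, restriction to the diagonal shows that $y-x$ divides $\alpha$ and $\gamma$, and we divide by it on $\Gamma_1$. In either case we obtain $\alpha\notin\mathbb C\phi_1$, of degree at most two, such that
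$$\alpha S(x)-\alpha^{\mathsf T}S(y)\ \text{ is a polynomial on }\Gamma_1. \tag{10}$$
After antisymmetrizing that polynomial, the identity holds on the diagonal as well. So $L_\alpha$ is nonscalar and symmetric.

Let ${}^\circ$ denote the homogeneous part of degree two, and let $\lambda_n=[x^n]L_\alpha x^n$. Then
$$\lambda_{n+1}-\lambda_n=[y^{-1}]\frac{y^n\alpha^\circ(1,y)}{\phi_1^\circ(1,y)}. \tag{11}$$
So $\lambda_n$ has the form $An^2+Bn+C$ or $Aq^n+Bq^{-n}+C$.

*The $\lambda_n$ are not constant.* Otherwise $\Lambda=L_\alpha-\lambda_0$ is locally nilpotent on $\mathbb C[x]$. Being a nonzero difference operator, it has finite-dimensional kernel. So the spaces $\ker\Lambda^m$ are finite-dimensional and increase strictly. The decreasing spaces $\ker\Lambda\cap\operatorname{im}\Lambda^m$ are therefore nonzero, and they share an element $f\neq0$. By symmetry $u(fg)=0$ for all $g$, which contradicts the irrationality of $S$.

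It follows that $\lambda_n=\lambda_m$ with $n\ne m$ occurs for at most one value of $n+m$.

*Shifting the eigenvalues.* Each lattice satisfies $x_{j+1}+x_{j-1}=bx_j+c$ for constants $b,c$. Put
$$\alpha^+(x,y)=\alpha(y,\,by+c-x),\qquad\pi(x)=\alpha(x,x_1)\,\alpha(x,x_{-1})\in\mathbb C[x].$$
If $\alpha$ vanished on a component of $\Gamma_1$, then by (10) so would $\alpha^{\mathsf T}$, forcing $\alpha\in\mathbb C\phi_1$. So $\pi\ne0$.

Multiplying (10) by $\alpha^+(\alpha^+)^{\mathsf T}$ gives (10) for the pair $(\alpha^+,\pi u)$. Also
$$(\alpha^+)^\circ(1,y)\equiv y^2\alpha^\circ(1,y)\pmod{\phi_1^\circ(1,y)}.$$
By (11), the new eigenvalues are $\lambda_{n+2}$ plus a constant.

After finitely many such steps the eigenvalues are distinct. The monic eigenpolynomials then exist in every degree and are orthogonal. Their squared norms are nonzero, since no nonzero polynomial annihilates the functional. The resulting functional is classical. ∎

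*Proof of Theorem B.* Assume statement 1. By Lemma 3, equation (2) holds. The powers of the Krall operator have unbounded radius, so $z_N\le4N$ for infinitely many $N$. Thus $\kappa\le4$.

If $\kappa\le3$, Propositions 5(a) and 4(a) make $\dim V_N$ grow quadratically, contrary to Proposition 4(b). So $\kappa=4$. Proposition 5(b) now shows that $S$ is admissible, and Lemma 7 completes the proof of statement 2.

Assume statement 2. A classical functional has $\kappa=4$ by the argument just given, and hence so does $u$. Admissibility gives $z_N=4N$ for large $N$, so $\dim V_N\ge N-O(1)$. The increments of $\dim V_N$ are at most one, so all but finitely many equal one. This is statement 3.

Assume statement 3. A generic combination of Krall operators of radii $N$ and $N+1$ has $c_Nc_{N+1}\neq0$, so it is primitive.

The uniqueness assertion is Proposition 4(b). ∎

## 7. Proof of Theorem A

The coefficients in (1) are automatically rational, by Vandermonde's determinant. So we are on the lattice L.

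**Necessity.** Rescale so that the operator is primitive. Then $S$ is admissible and $\kappa=4$.

*The support.* Clearing denominators in (2) gives nonzero polynomials $A,B$ with $\rho=A/B$ and
$$u(Af)=u\big(B(x-1)f(x-1)\big)\qquad\text{for all }f\in\mathbb C[x].$$
The formal series $M(\zeta)=u(e^{\zeta x})$ therefore satisfies $A(\partial)M=e^{-\zeta}B(\partial-1)M$. The leading coefficient of this equation has at most a simple zero at $\zeta=0$. So that point is ordinary or regular singular, and $M$ converges.

Thus $\int e^{c|x|}d\mu<\infty$ for some $c>0$. Complex measures with this property are determined by their moments, so
$$A(x)\,d\mu(x)=B(x)\,d\mu(x+1). \tag{12}$$
If the support is bounded on one side, (12) confines $\mu$ to the finitely many cosets of $\mathbb Z$ that contain zeros of $AB$. The support is infinite, so it cannot be bounded on both sides. After a reflection it is unbounded above.

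The ratio of the masses of consecutive unit intervals tends to $\rho(\infty)$ at $+\infty$. Exponential decay forces $0\le\rho(\infty)<1$. The support is then bounded below, since otherwise the masses would grow towards $-\infty$.

So the Cauchy transform of $\mu$ is meromorphic with simple poles, and it satisfies (2). On each orbit it gives a local solution $Y^*$, and $Y^*\in D_p$ exactly when $p$ is not an atom. In particular $Y^*\in D_-$.

*The discs.* Put $e=\operatorname{ord}_\infty\rho\ge0$. Let $n_\uparrow=\sum\delta(D_-,D_+)$ and $n_\downarrow=\sum\delta(D_+,D_-)$, summed over all orbits. By (7),
$$\operatorname{ord}_p\rho=\operatorname{level}D_p-\operatorname{level}D_{p+1}. \tag{13}$$
Hence $n_\downarrow-n_\uparrow=e$. By §§5.1 and 5.4, the equality $\kappa=4$ reads $n_\uparrow+n_\downarrow+2+e=4$. Therefore
$$n_\downarrow=1,\qquad n_\uparrow=1-e.$$
Translate so that the orbit with $\delta(D_+,D_-)=1$ is $\mathbb Z$, with $D_p=D_-$ for $p<0$. On every orbit, each disc of the path contains $D_-$, with the single exception of $D_+$ on $\mathbb Z$. So the atoms are exactly the integers $p$ with $D_p=D_+$. There are three cases.

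1. Suppose $e=1$. Let $F=\{p\ge0:D_p=D_-\}$ and
$$w(x)=a^x\prod_{f\in F}(x-f)\big/\Gamma(x+1).$$
2. Suppose $e=0$ and the upward step lies on another orbit $-\beta+\mathbb Z$. Choose $\beta$ so that the discs at $-\beta+1,-\beta+2,\dots$ equal $D_+$. Let $G=\{f\ge0:D_{-\beta-f}=D_+\}$, let $F$ be as in case 1, and put
$$w(x)=a^x\prod_{f\in F}(x-f)\prod_{f\in G}(x+\beta+f)\,\frac{\Gamma(x+\beta)}{\Gamma(x+1)}.$$
3. Suppose $e=0$ and the upward step lies on $\mathbb Z$. The path is $D_-,H,D_+$, where $H$ is the common parent. Let $F=\{p:D_p=H\}$ and $G=\{p\ge0:D_p=D_-\}$, and put
$$w(x)=a^x\prod_{f\in F}(x-f).$$

In each case, (13) shows that $w(x+1)/w(x)$ has the same divisor as $\rho$. So the two agree for a suitable $a$.

On $\mathbb Z$, write $Y^*=Y^++\theta(t)\,w(p+t)$ with $Y^+\in D_+$. At an atom $w(p)\neq0$, so $\theta$ has a simple pole. The masses are therefore proportional to $w(p)$. Finally, $\rho$ is real by uniqueness, so $\beta$ is real. Positivity and $\rho(\infty)<1$ give the stated ranges of $a$.

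**Sufficiency.** Each listed measure is a Darboux transform of a Charlier or Meixner measure; in case 3 it is the geometric distribution. Normalize the nonzero masses to be $w(n)$, and use the coordinate $Y=Y^*+\theta w$.

On $\mathbb Z$, the discs are $-t^{-1}+\mathfrak o$ at the atoms and $t^{-1}\mathfrak o$ at the zeros of $w$. At the remaining integers, which occur only in case 3, they equal $D_-=\mathfrak o$. In case 2, the discs on $-\beta+\mathbb Z$ are $D_-=t\mathfrak o$ and $D_+=\mathfrak o$. On all other orbits the discs are constant. So (I) holds, and Theorem B provides the operator. ∎
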